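# Eigendamage is first-order accurate up to a logarithm: an error estimate for the variational approximation of cohesive fracture in antiplane shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Eigendamage model replaces a cohesive fracture energy by a two-field functional whose inelastic part is non-local on a length scale $\varepsilon$. Its $\Gamma$-convergence is known. For displacement-driven problems in antiplane shear we prove that the minimal energies of the two models differ by at most $C\varepsilon|\log\varepsilon|$. No assumption is made on the cracks or plastic zones that form, and the exponent of $\varepsilon$ is optimal. Algebraic error bounds for a finite element discretization and for the reaction force follow. The proof combines a bound on the dislocation density of minimizers with an $O(\varepsilon)$ estimate for a non-local branched transport problem.

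## 1 Introduction

When a ductile specimen is sheared beyond its elastic limit, it first yields. The inelastic strain then concentrates in thin bands, and these turn into cracks whose faces transmit less and less force as they slide. Cohesive zone models describe this process by a single energy. In the variational approach to fracture [17] it is minimized over displacements of bounded variation. It consists of a bulk term of linear growth, a Cantor term and a concave function of the crack opening, cf. [8, 3].

Since neither the cracks nor the plastic zones are known beforehand, computations use regularized energies with an internal length $\varepsilon$. Phase field models in the tradition of [4] have been justified for cohesive energies in, e.g., [14, 16, 2, 20]. Non-local models in the tradition of [9] were extended to linear growth by Lussardi and Vitali [19].

We are concerned with the Eigendamage model of Auer-Volkmann, Beck and Schmidt, a cohesive counterpart of the Eigenfracture model [23]. The strain is split into an elastic part and an eigendeformation, and the latter is charged through a concave function of its local averages. These authors proved $\Gamma$-convergence to a cohesive zone model for a bar in [5], and recently for scalar displacements in any dimension in [6].

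All these results on cohesive energies are qualitative. They do not say how small $\varepsilon$ and the mesh size must be to reach a given accuracy. For brittle fracture, Pandolfi, Weinberg and Ortiz [21] studied the energy error numerically on a panel with a given straight crack. To our knowledge, no rate has been proved for any regularization of a cohesive energy with a free crack path in more than one dimension.

We prove that in antiplane shear the energy error of the Eigendamage model is $O(\varepsilon|\log\varepsilon|)$, and that it can be of order $\varepsilon$. The blow-up and slicing arguments behind $\Gamma$-convergence give no rate, and we do not use any regularity theory for cracks. The proof rests on two estimates instead.

The first concerns the eigendeformation. For a fixed elastic strain $e$, the eigendeformation rotated by a right angle is a flow whose sources are given by the dislocation density $\operatorname{curl}e$. Its limiting energy is a branched transport cost in the sense of Gilbert [18] and Xia [26]. This planar correspondence has been used before, in particular in [10]. We show that for sources of bounded mass the non-local and the sharp optimal costs differ by $O(\varepsilon)$. Curved cracks are handled by a weighted, local form of the planar Kneser–Poulsen theorem, which we prove by the method of Bezdek and Connelly [7] and Csikós [15]. Functional versions for Gaussian kernels are due to Aishwarya and Li [1].

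The second estimate states that, for a minimizer, $\operatorname{curl}e$ has mass $O(|\log\varepsilon|)$ outside a set of area $O(\varepsilon)$. Here we use classical ideas from elastic-plastic torsion [12, 13].

### Outline

Section 2 contains the setting and the results, and Section 3 collects facts on the inelastic energies and on flows. The non-local transport cost is estimated from below in Section 4 and from above in Section 5. Section 6 treats the dislocation density. The main theorem is proved in Section 7. Its optimality and the corollaries are proved in Section 8.

## 2 Setting of the problem and main result

Let $\Omega\subset\mathbb R^2$ be bounded, open and convex, and let $u_0\in W^{1,\infty}(\mathbb R^2)$ be the boundary displacement. Let $V\subset\overline\Omega$ be a finite, possibly empty, union of bi-Lipschitz images of $[0,1]$. Sliding along $V$ costs no energy, so $V$ describes traction-free parts of the boundary and pre-existing cracks. Holes and notches are modeled by including their boundaries in $V$.

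Let $f\colon[0,\infty)\to[0,\infty)$ be concave with $f(0)=0$ and $f(t)/t\to1$ as $t\to0$. Then $f$ is non-decreasing and $1$-Lipschitz. We fix $t_*\in(0,1]$ with $f'\ge\frac12$ a.e. on $(0,t_*)$.

Let $\rho\ge0$ be bounded, radially non-increasing, zero outside $B_1(0)$, and of integral one. We set
$$\rho_\varepsilon=\varepsilon^{-2}\rho(\cdot/\varepsilon),\qquad \bar\rho(y)=\int_{\mathbb R}\rho(t,y)\,dt,\qquad \theta(s)=\int_{\mathbb R}f\big(s\bar\rho(y)\big)\,dy .$$
The function $\bar\rho$ is continuous, and $\theta$ is concave and increasing with $\theta'(0)=1$.

A pair $(u,\gamma)$ is *admissible* if $u\in BV_{\rm loc}(\mathbb R^2)$ equals $u_0$ a.e. outside $\Omega$, $\gamma$ is a finite $\mathbb R^2$-valued measure on $\overline\Omega$, and
$$Du\llcorner\overline\Omega=e\,\mathcal L^2+\gamma\qquad\text{with } e\in L^2(\Omega;\mathbb R^2).$$
The elastic strain $e$ is extended by zero, and we write $\mu_\gamma=|\gamma|\llcorner(\mathbb R^2\setminus V)$. The Eigendamage energy is
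$$E_\varepsilon(u,\gamma)=\int_\Omega|e|^2\,dx+\frac1\varepsilon\int_{\mathbb R^2}f\big(\varepsilon\,\rho_\varepsilon*\mu_\gamma\big)\,dx .$$
With $\gamma=g\mathcal L^2+D^su$, the cohesive energy is
$$E_0(u,\gamma)=\int_\Omega|e|^2\,dx+\int_\Omega|g|\,dx+|D^cu|(\Omega)+\int_{J_u\setminus V}\theta(|[u]|)\,d\mathcal H^1 .$$
For $\varepsilon\ge0$ let $I_\varepsilon$ be the infimum of $E_\varepsilon$ over all admissible pairs.

**Theorem 2.1.** *There is a constant $C$, depending only on $\Omega$, $V$, $\rho$, $t_*$ and an upper bound for $\|u_0\|_{W^{1,\infty}}$, such that for all $\varepsilon\in(0,\frac12]$ and $\tau\in(0,1]$*
$$|I_\varepsilon-I_0|\le C\Big(\frac{\varepsilon|\log\varepsilon|}{\tau^3}+\frac{\tau}{f(\tau)}-1\Big).$$
*In particular, if $f$ is linear near $0$, as in [5, 6], then*
$$|I_\varepsilon-I_0|\le C'\,\varepsilon|\log\varepsilon| .$$

The exponent cannot be improved, even for a homogeneously sheared square.

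**Proposition 2.2.** *Let $\Omega=(0,1)^2$, $V=[0,1]\times\{0,1\}$, $u_0(x)=28x_1$ on $\overline\Omega$, $f(t)=\min\{t,1\}$ and $\rho=\pi^{-1}\mathbf 1_{B_1}$. Then $I_\varepsilon\ge I_0+\varepsilon/16$ for all $\varepsilon\in(0,1]$.*

*Remark 2.3.* The model of [5, 6] corresponds to $V=\emptyset$, $\rho=\pi^{-1}\mathbf 1_{B_1}$ and, after dividing the displacement by the yield constant $c_0$, to $f(t)=\min\{t,1/c_0\}$. Boundary values are imposed on an enlarged domain, as in [5, Section 2]. Those papers allow only $u\in W^{1,1}$ and $\gamma=g\mathcal L^2$ for $\varepsilon>0$. This gives the same infimum, see Section 8.

*Remark 2.4.* If $f$ is merely $C^2$ near $0$, the choice $\tau=(\varepsilon|\log\varepsilon|)^{1/4}$ gives the rate $(\varepsilon|\log\varepsilon|)^{1/4}$, which we do not claim to be sharp. We do not know whether the logarithm in Theorem 2.1 can be removed. Body forces and vectorial displacements are not covered.

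For the discrete problem let $\Omega$ be a convex polygon and $V=\emptyset$. Consider shape-regular triangulations of mesh size $h$, with nodal interpolation $\Pi_h$. Let $I_{\varepsilon,h}$ be the infimum of
$$\int_\Omega|\nabla u_h-g_h|^2\,dx+\frac1\varepsilon\int_{\mathbb R^2}f\big(\varepsilon\rho_\varepsilon*|g_h|\big)\,dx$$
over continuous piecewise affine $u_h$ with $u_h=\Pi_hu_0$ on $\partial\Omega$ and piecewise constant $g_h$, extended by zero.

**Corollary 2.5.** *Let $f$ be linear near $0$ and $u_0\in W^{2,\infty}(\mathbb R^2)$. For $h\le\varepsilon\le\frac12$,*
$$|I_{\varepsilon,h}-I_0|\le C\big(\varepsilon|\log\varepsilon|+\sqrt{h/\varepsilon}\,\big).$$
*For $\varepsilon=h^{1/3}$ the error is $O(h^{1/3}|\log h|)$.*

Returning to general $\Omega$ and $V$, let $I_\varepsilon(t)$ be the minimal energy for the datum $tu_0$. Its derivative is the reaction force conjugate to $t$.

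**Corollary 2.6.** *If $f$ is linear near $0$, then $\int_0^1|I_\varepsilon'(t)-I_0'(t)|^2\,dt\le C\varepsilon|\log\varepsilon|$ for $\varepsilon\le\frac12$.*

## 3 Preliminaries

**Notation.** We write $N_r(A)$ for the open $r$-neighborhood of $A$, $\|\mu\|$ for the total variation of a measure, and $\psi_r$ for a standard mollifier supported in $B_r(0)$. An *arc* is the image of a compact interval under an injective Lipschitz map. We identify $\mathbb R$ with a line in $\mathbb R^2$. Measures in Sections 3–5 are finite and compactly supported.

**The inelastic energies.** For $\mu\ge0$ and $\varepsilon>0$ let
$$G_\varepsilon(\mu)=\frac1\varepsilon\int_{\mathbb R^2} f(\varepsilon\rho_\varepsilon*\mu)\,dx .$$
Write $\mu=s\mathcal H^1\llcorner\Sigma+\mu^d$, where $\Sigma$ is countably $1$-rectifiable and $\mu^d$ is singular to $\mathcal H^1\llcorner\Sigma'$ for every such set $\Sigma'$. We set
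$$G_0(\mu)=\int_\Sigma\theta(s)\,d\mathcal H^1+\|\mu^d\| .$$
Then $E_\varepsilon(u,\gamma)=\int|e|^2+G_\varepsilon(\mu_\gamma)$ for all $\varepsilon\ge0$.

**Lemma 3.1.**

(i) *For $\varepsilon\ge0$, $G_\varepsilon$ is monotone and subadditive, and $G_\varepsilon(\mu)\le\|\mu\|$. It is additive on measures concentrated on disjoint sets of mutual distance at least $2\varepsilon$.*

(ii) *$G_\varepsilon(\mu)\ge c\min\{\|\mu\|,\varepsilon\}$ with $c=c(\rho,t_*)>0$.*

(iii) *$\limsup_{\varepsilon\to0}G_\varepsilon(\mu)\le G_0(\mu)$.*

(iv) *For $0\le\sigma\in L^1(\mathbb R)$ with compact support and $\varepsilon>0$,*
$$\int_{\mathbb R}\theta(\sigma)\,dt\le G_\varepsilon(\sigma\mathcal L^1)\le\int_{\mathbb R}\theta(\sigma)\,dt+\varepsilon\operatorname{Var}\sigma .$$

*Proof.* Part (i) follows from the corresponding properties of $f$ and $\theta$.

If $\|\mu\|\le\varepsilon t_*/\|\rho\|_\infty$, the argument of $f$ is at most $t_*$, so $G_\varepsilon(\mu)\ge\|\mu\|/2$. Monotonicity gives (ii).

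For (iii) we may assume $\mu=s\mathcal H^1\llcorner\Sigma$, by (i). With the bounded continuous function $\hat f(t)=f(t)/t$ we have
$$G_\varepsilon(\mu)=\iint\rho(z)\,\hat f\big(\varepsilon\rho_\varepsilon*\mu(y+\varepsilon z)\big)\,dz\,d\mu(y).$$
At $\mu$-a.e. $y$ the blow-ups of $\mu$ converge to $s(y)\mathcal H^1$ on a line with unit normal $n(y)$ [3, Theorem 2.83]. The discontinuities of $\rho$ lie on countably many circles. Hence the argument of $\hat f$ tends to $s(y)\bar\rho(z\cdot n(y))$, and dominated convergence gives (iii).

For (iv) note that
$$G_\varepsilon(\sigma\mathcal L^1)=\iint f\Big(\int\rho(z,y)\,\sigma(t-\varepsilon z)\,dz\Big)\,dt\,dy .$$
The lower bound is Jensen's inequality for the probability measure $\rho(z,y)\,dz/\bar\rho(y)$. The upper bound holds because $f$ is $1$-Lipschitz. ∎

**Contractions.** The next proof is a smooth version of the argument in [7]. It will be important that only nearby points have to be brought closer together.

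**Lemma 3.2.** *Let $\varepsilon>0$, let $\mu\ge0$ be concentrated on a compact set $X$, and let $T\colon X\to\mathbb R^2$ satisfy $|Tx-Ty|\le|x-y|$ whenever $|x-y|\le2\varepsilon$. Then $G_\varepsilon(T_\#\mu)\le G_\varepsilon(\mu)$.*

*Proof.* By scaling let $\varepsilon=1$. Both sides are continuous under weak-$*$ convergence of $\mu$ on $X$, under $L^1$-convergence of $\rho$, and under pointwise convergence of $f$. So we may assume that $\mu=\sum q_i\delta_{y_i}$ is a finite sum, that $f$ is smooth, and that $\rho(z)=k(|z|^2)$ with $k$ smooth, non-increasing and zero on $[1,\infty)$.

For $t\in[0,\frac\pi2]$ let $y_i(t)=(y_i\cos t,\,Ty_i\sin t)\in\mathbb R^4$. Set $F(Z)=f\big(\sum_iq_ik(Z_i)\big)$ and
$$J(t)=-\int_{\mathbb R^4}\sum_j\partial_jF\,dx ,$$
where the derivatives of $F$ are evaluated at $Z_i=|x-y_i(t)|^2$.

At $t=0$ write $x=(x',x'')$ and integrate in $x''$ first. In the variable $r=|x''|^2$ the integrand is the derivative of $F\big((|x'-y_i|^2+r)_i\big)$. This gives $J(0)=\pi G_1(\mu)$. In the same way $J(\frac\pi2)=\pi G_1(T_\#\mu)$.

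Integrating $\nabla_x(\partial_iF)$ over $\mathbb R^4$ shows that $\sum_j\int\partial_{ij}F\,(x-y_j(t))\,dx=0$ for each $i$. Therefore
$$\begin{aligned}J'(t)&=2\sum_{i,j}\int\partial_{ij}F\,(x-y_i(t))\cdot\dot y_i(t)\,dx=2\sum_{i,j}(y_j(t)-y_i(t))\cdot\dot y_i(t)\int\partial_{ij}F\,dx\\&=\sum_{i<j}\Big(-\int\partial_{ij}F\,dx\Big)\frac{d}{dt}|y_i(t)-y_j(t)|^2 .\end{aligned}$$
For $i\ne j$ we have $-\partial_{ij}F=-f''q_iq_jk'(Z_i)k'(Z_j)\ge0$. This function vanishes identically if $|y_i(t)-y_j(t)|\ge2$. Finally,
$$|y_i(t)-y_j(t)|^2=|y_i-y_j|^2\cos^2t+|Ty_i-Ty_j|^2\sin^2t$$
is either non-increasing or larger than $4$ for all $t$. Hence $J'\le0$. ∎

Projecting an arc $\Gamma$ onto the line through two of its points of maximal distance, and using Lemma 3.1(iv), we obtain
$$G_\varepsilon(S\mathcal H^1\llcorner\Gamma)\ge\theta(S)\operatorname{diam}\Gamma\qquad\text{for all }S>0.\tag{3.1}$$

**Flows.** A *flow* is an $\mathbb R^2$-valued measure $m$ such that $\partial m:=-\operatorname{div}m$ is a measure. An arc oriented from $x$ to $y$ defines a flow with boundary $\delta_y-\delta_x$. For a segment we denote this flow by $[\![x,y]\!]$.

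For a signed measure $\nu$ with $\nu(\mathbb R^2)=0$ let
$$W(\nu)=\sup\Big\{\int\varphi\,d\nu:\operatorname{Lip}\varphi\le1\Big\}=\min\{\|m\|:\partial m=\nu\}.$$
The minimum is attained by a flow in the convex hull of $\operatorname{supp}\nu$ [22, Chapter 4]. For $\varepsilon\ge0$ we define
$$d_\varepsilon(\nu)=\inf\{G_\varepsilon(|m|):\partial m=\nu\}.$$
If $\nu$ has finite support, we also use the polyhedral cost
$$p(\nu)=\inf\Big\{\sum_{i=1}^n\theta(|s_i|)\,|y_i-x_i|:\ n\in\mathbb N,\ \partial\sum_{i=1}^ns_i[\![x_i,y_i]\!]=\nu\Big\}.$$
Both $d_\varepsilon$ and $p$ are subadditive and bounded by $W$. Hence they are $1$-Lipschitz with respect to $W$. Moreover, $p(T_\#\nu)\le p(\nu)$ for every $1$-Lipschitz map $T$ of the plane.

We shall use the following part of Smirnov's decomposition theorem [24, Theorem C]. For every flow $m$ there is a non-negative measure $\Lambda$ on oriented arcs with
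$$\|\Lambda\|=\tfrac12\|\partial m\|,\qquad\int\partial\Gamma\,d\Lambda(\Gamma)=\partial m,\qquad\int\mathcal H^1\llcorner\Gamma\,d\Lambda(\Gamma)\le|m| .\tag{3.2}$$

From now until the proof of Theorem 2.1 at the end of Section 7 we assume
$$f(t)=t\ \text{ on }[0,\tau],\qquad f'\ge\eta\ \text{ a.e.},\tag{A}$$
for some $\tau,\eta\in(0,1]$. **No constant will depend on $\varepsilon$, $\tau$ or $\eta$.**

## 4 Estimate from below of the non-local transport cost

In this section and the next we fix $M_0\ge1$. Constants depend only on $M_0$, $\rho$ and $t_*$.

**Proposition 4.1.** *Let $\nu$ have finite support, $\nu(\mathbb R^2)=0$ and $M:=\|\nu\|\le M_0$. Then for every $\varepsilon>0$*
$$p(\nu)\le d_\varepsilon(\nu)+C\tau^{-2}\varepsilon M .$$

By scaling we take $\varepsilon=1$ and write $G=G_1$. We may assume $M>0$. The plan is to replace an almost optimal flow by geodesics of a weighted metric. We then reroute these so that they form a bounded number of isolated curves and a dilute remainder.

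### 4.1 The weighted metric

Choose $m$ with $\partial m=\nu$ and $G(|m|)\le d_1(\nu)+M$. With the right derivative $f'$ let
$$\alpha=f'(\rho*|m|),\qquad\beta=f(\rho*|m|)-\alpha\,(\rho*|m|),\qquad w=\rho*\alpha .$$
Then $\beta\ge0$, the weight $w$ is continuous with $\eta\le w\le1$, and $G(|m|)=\int w\,d|m|+\int\beta\,dx$. By concavity, $f(t)\le\alpha(x)t+\beta(x)$ for all $t$ and $x$. Hence
$$G(\mu)\le\int w\,d\mu+\int_{N_1(X)}\beta\,dx\qquad\text{if $\mu\ge0$ is concentrated on }X.\tag{4.1}$$

Let $d_w$ be the geodesic distance for the length $\int_\Gamma w\,d\mathcal H^1$. Kantorovich duality gives a function $\phi$ that is $1$-Lipschitz for $d_w$, and a finite representation
$$\nu=\sum q_i(\delta_{y_i}-\delta_{x_i}),\qquad q_i>0,\qquad\sum q_i=M/2,\qquad\phi(y_i)-\phi(x_i)=d_w(x_i,y_i).$$
Since $|\nabla\phi|\le w\le 1$ a.e., mollifying $\phi$ shows that $\int\phi\,d\nu\le\int w\,d|m|$. Thus
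$$\int\phi\,d\nu+\int\beta\,dx\le d_1(\nu)+M.\tag{4.2}$$

A *ray* is a curve $\omega\colon[a,b]\to\mathbb R^2$, parametrized by $w$-length, with $\phi(\omega(t))=t$. Its image is an arc, and we call $t$ the time. A *family* $\mathcal F$ is a finite collection of rays $\omega_j$ with weights $q_j>0$. We write
$$\partial\mathcal F=\sum q_j(\delta_{\omega_j(b_j)}-\delta_{\omega_j(a_j)}),\qquad\mu_{\mathcal F}=\sum q_j\,\mathcal H^1\llcorner\omega_j([a_j,b_j]).$$
The weighted length of a family is determined by its boundary:
$$\int w\,d\mu_{\mathcal F}=\int\phi\,d\partial\mathcal F.\tag{4.3}$$
Geodesics from $x_i$ to $y_i$ form a family $\mathcal F^*$ with $\partial\mathcal F^*=\nu$ and total weight $M/2$.

The weight $w$ may be as small as $\eta$. The next lemma shows that it cannot be small along a long curve.

**Lemma 4.2.** *There is $R=R(M_0,\rho,t_*)\ge1$ such that every arc $\Gamma$ with $\int_\Gamma w\,d\mathcal H^1\le1$ has diameter at most $R$.*

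*Proof.* Let $S=M_0+1$, $\Phi(\Gamma)=G(S\mathcal H^1\llcorner\Gamma)$ and $D=\operatorname{diam}\Gamma$. Choose $x,y\in\Gamma$ with $|x-y|=D$. Let $z\in\Gamma$ have maximal distance $b\le D$ from the segment $[x,y]$.

*Step 1: We claim that*
$$\theta(S)D\le\Phi(\Gamma)\le\theta(M_0)D+M_0b+5S.\tag{4.4}$$
The first inequality is (3.1). For the second, remove from each ray of $\mathcal F^*$ the part between its first and its last point in $\overline{N_2(\Gamma)}$. Let $m'$ be the flow of the remaining parts and $\nu'=\nu-\partial m'$. By (4.1)–(4.3),
$$G(|m'|)+\Phi(\Gamma)\le\int w\,d\mu_{\mathcal F^*}+S+\int\beta\,dx\le d_1(\nu)+2S\le G(|m'|)+d_1(\nu')+2S .$$
We have $\|\nu'\|\le M_0$. Projecting $\nu'$ onto $[x,y]$ changes it by at most $M_0(b+2)$ in $W$. The projected measure is the boundary of a flow along the segment, whose amplitude has modulus and variation at most $M_0$. Lemma 3.1(iv) gives $d_1(\nu')\le\theta(M_0)D+M_0(b+3)$, and (4.4) follows.

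*Step 2: Iteration.* We have
$$\theta(S)-\theta(M_0)\ge\kappa:=\frac12\int_{\{S\bar\rho\le t_*\}}\bar\rho\,dy>0 .$$
If $D\ge10S/\kappa$, then (4.4) gives $b\ge\kappa D/(2M_0)$ and $\Phi(\Gamma)/D\le3M_0$. The point $z$ projects orthogonally into $[x,y]$, so $|x-z|+|z-y|\ge\sqrt{D^2+4b^2}$. Hence the triangle $xyz$ has semiperimeter at least $(1+7\xi)D$, for some $\xi=\xi(\kappa,M_0)\in(0,1)$.

Suppose that $D\ge D_0:=\max\{10S/\kappa,1/\xi\}$. Let $r_x,r_y,r_z\ge0$ be the radii of the mutually externally tangent discs centered at the three vertices. Their sum is the semiperimeter. For each vertex $v$ with $r_v\ge2\xi D$, let $\Gamma_v$ be a subarc of $\Gamma$ from $v$ to a first point of $\partial B_{r_v-1}(v)$. These subarcs have mutual distance at least $2$. Each has diameter at least $\xi D$, and their diameters add up to at least $(1+\xi)D$. Since $\sum_v\Phi(\Gamma_v)\le\Phi(\Gamma)$, one of them satisfies
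$$\frac{\Phi(\Gamma_v)}{\operatorname{diam}\Gamma_v}\le\frac1{1+\xi}\,\frac{\Phi(\Gamma)}{D}.$$

This subarc again satisfies the hypothesis of the lemma. Choose $n$ with $(1+\xi)^n>3M_0/\kappa$. If $D\ge\xi^{-n}D_0$, we can repeat the step $n$ times. We then find an arc for which the ratio is smaller than $\kappa\le\theta(S)$, contradicting (3.1). ∎

### 4.2 Separation of the rays

**Lemma 4.3.** *There is a family $\mathcal F=\mathcal F_0\cup\dots\cup\mathcal F_k$ with the following properties.*

(i) *Its total weight and $W(\partial\mathcal F-\nu)$ are at most $C\tau^{-2}M$.*

(ii) *Rays from different subfamilies have distance at least $2$.*

(iii) *The rays of $\mathcal F_0$ that meet any given open unit disc have total weight at most $\tau/(2\|\rho\|_\infty)$.*

(iv) *For each $l\ge1$, all rays of $\mathcal F_l$ are restrictions of one ray.*

*Proof.* A *step* of time $n\in\mathbb Z$ is the restriction of a ray to $[n,n+1]$. By Lemma 4.2 it has diameter at most $R$. We first shorten the rays $\omega_i\colon[a_i,b_i]\to\mathbb R^2$ of $\mathcal F^*$ so that $a_i,b_i\in\mathbb Z$, and discard those without a full step. This changes the boundary by at most $CM$ in $W$.

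*Step 1: Trunks and light rays.* Let $\tau'=\tau/(12\|\rho\|_\infty)$. We run through the times $n$ in increasing order. At time $n$ consider the rays with $a_i\le n<b_i$ that have not been stopped. Suppose that some closed disc of radius $R+1$ contains the points $\omega_i(n)$ of such rays of total weight larger than $\tau'$. Then we stop these rays, set $s_i=n$, and assign them to this disc, which we call a *hub*. We repeat this until no such disc is left. For rays that are never stopped let $s_i=b_i$.

We then do the same in decreasing order of time, considering at time $n$ the rays with $s_i<n\le b_i$. This gives further hubs and stopping times $t_i$. For rays not stopped in this second sweep let $t_i=s_i$.

We call the restrictions to $[a_i,s_i]$ and $[t_i,b_i]$ *light*. A step that meets $B_1(x)$ has its time in $(\phi(x)-2,\phi(x)+1)$ and its end points in $B_{R+1}(x)$. There are at most three such times. So the light steps meeting $B_1(x)$ have total weight at most
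$$6\tau'=\tau/(2\|\rho\|_\infty).\tag{4.5}$$

There are at most $M/\tau'$ hubs. Each middle part with $s_i<t_i$ joins a hub of the first sweep to a hub of the second. The middle parts thus define a weighted bipartite graph on the hubs. Along a cycle of this graph we can alternately raise and lower the weights until one of them vanishes. This keeps the total weight at each hub.

Repeating this, we arrive at a forest with $k\le C/\tau$ edges. For each edge we choose one middle part joining its two hubs, give it the weight of the edge, and call it a *trunk*. The trunks and the light rays have total weight at most $2M$. Their boundary differs from $\nu$ by at most $CM$ in $W$.

*Step 2: Rerouting.* Number the trunks by $1,\dots,k$ and the non-degenerate light rays by $k+1,k+2,\dots$. Denote them again by $\omega_j\colon[a_j,b_j]\to\mathbb R^2$, and write $(j,n)$ for the step of $\omega_j$ of time $n$. Two steps $(j,n)$ and $(l,n)$ are *near* if $|\omega_j(n)-\omega_l(n)|\le4R+2$.

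By induction on $j$ we define a *route* $\mathsf r_j$, which assigns a step of time $n$ to each integer $n\in[a_j,b_j)$. Start at $n=a_j$.

- If $(j,n)$ is near no step $\mathsf r_l(n)$ with $l\le\min\{j-1,k\}$, set $\mathsf r_j(n)=(j,n)$ and continue at $n+1$.
- Otherwise choose such an $l$. Let $n'$ be the last time at which $(j,n')$ is near $\mathsf r_l(n')$. Set $\mathsf r_j=\mathsf r_l$ on $\{n,\dots,n'\}$ and continue at $n'+1$.

The routes have three properties.

(a) The first and the last step of $\mathsf r_j$ are near those of $\omega_j$, and consecutive steps of a route start within distance $9R+4$ of each other. Indeed, two consecutive steps are either consecutive in an earlier route, or they are near $(j,n)$ and $(j,n+1)$, respectively.

(b) Along a route, the index of the underlying ray changes at most $2k(k+1)$ times. Indeed, each $l$ is chosen at most once in the construction of $\mathsf r_j$. So copying begins or ends at no more than $2k$ times. The index can change only at one of these times, or at one of the corresponding times for $\mathsf r_1,\dots,\mathsf r_k$.

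(c) If $(l,n)$ and $(j,n)$ both occur in routes, with $l<j$ and $l\le k$, then they are not near. Indeed, a step can occur only if it occurs in the route of its own ray. So $\mathsf r_l(n)=(l,n)$, and $(j,n)$ was selected by the first rule.

*Step 3: Conclusion.* Cut each route wherever the index changes. Remove three steps at both ends of each piece, and discard the pieces with at most six steps. Each remaining piece receives the weight of the ray whose route it came from. Let $\mathcal F_l$ consist of the pieces with index $l$ for $1\le l\le k$, and let $\mathcal F_0$ consist of the others.

Then (iv) holds, and (i) follows from (a) and (b). A light step occurs only in its own route, so (4.5) gives (iii).

For (ii), suppose that $|\omega_l(t)-\omega_j(t')|<2$ for points of pieces in different subfamilies. Since $\phi$ is $1$-Lipschitz, $|t-t'|<2$. With $n=\lfloor t\rfloor$, the steps $(l,n)$ and $(j,n)$ therefore belong to the two pieces before trimming. Moreover, $|\omega_l(n)-\omega_j(n)|\le R+2+3R$. This contradicts (c). ∎

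### 4.3 Conclusion and proof of the estimate from below

**Lemma 4.4.** *We have $p(\partial\mathcal F_0)\le G(\mu_{\mathcal F_0})$.*

*Proof.* Consider a ray of $\mathcal F_0$ from $x_j$ to $y_j$. Map each point of $[x_j,y_j]$ to the first point of the ray that projects orthogonally onto it. Let $\mu_j$ be the image of $\mathcal H^1\llcorner[x_j,y_j]$ under this Borel map.

Projections do not increase length. Hence $\mu_j$ is bounded by the length measure of the ray, and it gives mass at most $2$ to every unit disc. So $\mu'=\sum q_j\mu_j$ satisfies $\mu'\le\mu_{\mathcal F_0}$, and $\rho*\mu'\le\tau$ by Lemma 4.3(iii). By (A),
$$G(\mu_{\mathcal F_0})\ge G(\mu')=\|\mu'\|=\sum q_j|y_j-x_j|\ge p(\partial\mathcal F_0).\qquad∎$$

**Lemma 4.5.** *Let $l\ge1$, and let $Q_l$ be the total weight of $\mathcal F_l$. Then $p(\partial\mathcal F_l)\le G(\mu_{\mathcal F_l})+CQ_l$.*

*Proof.* Let $\omega\colon[a,b]\to\mathbb R^2$ be the ray from Lemma 4.3(iv), with image $\Gamma$. A *chain* is a polygonal path with vertices on $\Gamma$ and sides of length at most $2$. For $x\in\Gamma$ let $T(x)$ be the infimum of the lengths of chains from $\omega(a)$ to $x$. Then $|T(x)-T(y)|\le|x-y|$ whenever $|x-y|\le2$.

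Let $\sigma$ be the amplitude of the flow along $\mathbb R$ with boundary $T_\#\partial\mathcal F_l$. It is a step function. The map $T$ does not increase length, and it sends each ray of $\mathcal F_l$ onto an interval containing the images of its end points. Hence $T_\#\mu_{\mathcal F_l}\ge|\sigma|\mathcal L^1$. Lemmas 3.2 and 3.1(iv) yield
$$G(\mu_{\mathcal F_l})\ge\int\theta(|\sigma|)\,dt\ge p(T_\#\partial\mathcal F_l).\tag{4.6}$$

Take a chain $z_0=\omega(a),\dots,z_n=\omega(b)$ of length at most $T(\omega(b))+1$. Let $\mathsf c\colon\mathbb R\to\mathbb R^2$ be its arclength parametrization with $\mathsf c(0)=z_0$, extended by constants. By the choice of the chain, the parameter of $z_i$ lies in $[T(z_i),T(z_i)+1]$. We claim that
$$|\mathsf c(T(x))-x|\le C\qquad\text{for all }x\in\Gamma.\tag{4.7}$$

The time $\phi(x)$ lies between $\phi(z_i)$ and $\phi(z_{i+1})$ for some $i$, so $|\phi(x)-\phi(z_i)|\le2$. By Lemma 4.2, the subarc between $z_i$ and $x$ has diameter at most $2R$. Join $z_i$ to $x$ by a chain with as few vertices as possible, all on this subarc. Its non-consecutive vertices have distance larger than $2$, so it has at most $CR^2$ vertices. Thus $|T(x)-T(z_i)|\le C$, and (4.7) follows.

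Since $\mathsf c$ extends to a $1$-Lipschitz map of the plane, (4.7) gives
$$p(\partial\mathcal F_l)\le p(\mathsf c_\#T_\#\partial\mathcal F_l)+CQ_l\le p(T_\#\partial\mathcal F_l)+CQ_l .$$
We conclude by (4.6). ∎

*Proof of Proposition 4.1.* By Lemma 4.3(ii), the $1$-neighborhoods of the subfamilies are disjoint. We use Lemmas 4.3(i), 4.4 and 4.5, and then (4.1) and (4.3):
$$p(\nu)\le\sum_{l=0}^kG(\mu_{\mathcal F_l})+C\tau^{-2}M\le\int\phi\,d\partial\mathcal F+\int\beta\,dx+C\tau^{-2}M .$$
Since $\int\phi\,d\partial\mathcal F\le\int\phi\,d\nu+W(\partial\mathcal F-\nu)$, the claim follows from (4.2). ∎

## 5 Estimate from above of the non-local transport cost

**Proposition 5.1.** *Let $\nu$ be as in Proposition 4.1, supported in a compact convex set $X$, and let $\varepsilon>0$. There is a flow $m$ in $X$ with $\partial m=\nu$ and*
$$\max\{G_0(|m|),G_\varepsilon(|m|)\}\le p(\nu)+C\tau^{-1}\varepsilon M .$$

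*Proof.* Let $M>0$. Take a polyhedral flow $\sum s_i[\![x_i,y_i]\!]$ with boundary $\nu$ and cost at most $p(\nu)+\varepsilon M$. Projecting its vertices onto $X$ does not increase the cost. We regard the flow as a graph and discard edges of zero length or zero amplitude.

Cycles are removed as usual in branched transport [18, 26]. Add $t$ times the unit circulation along a cycle. The cost is non-negative and concave in $t$ as long as no amplitude changes sign. So one amplitude can be made zero without increasing the cost. Repeating this, we obtain a flow $m$ on a forest, and $G_0(|m|)\le p(\nu)+\varepsilon M$.

Choose a root in each tree. Let $X_i$ be the set of vertices that the $i$-th edge separates from its root. Then $|s_i|=|\nu(X_i)|$. Put $s_0=\tau/\|\bar\rho\|_\infty$, so that $\theta(s)=s$ on $[0,s_0]$.

We estimate $G_\varepsilon(|m|)$ by subadditivity. An edge with $|\nu|(X_i)\le s_0$ contributes at most its mass, which equals its polyhedral cost.

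The other edges form rooted subtrees with at most $M/s_0$ leaves in total. They are therefore the edge-disjoint union of at most $M/s_0$ paths directed towards the roots. Along each path the sets $X_i$ are nested, so the amplitude, extended by zero, has variation at most $2M$. Apply Lemma 3.2 to the arclength parametrization of the path, and then Lemma 3.1(iv). This shows that the path contributes at most its polyhedral cost plus $2\varepsilon M$. Summing up gives the claim. ∎

**Theorem 5.2.** *Let $X$ be compact and convex with nearest point projection $P$, and let $\varepsilon>0$. For every flow $m$ with $\|\partial m\|\le M_0$ there is a flow $\tilde m$ in $X$ with $\partial\tilde m=P_\#\partial m$ and*
$$\max\{G_0(|\tilde m|),G_\varepsilon(|\tilde m|)\}\le\min\{G_0(|m|),G_\varepsilon(|m|)\}+C\tau^{-2}\varepsilon\|\partial m\| .$$
*In particular, $|d_\varepsilon(\nu)-d_0(\nu)|\le C\tau^{-2}\varepsilon\|\nu\|$ whenever $\|\nu\|\le M_0$.*

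*Proof.* Choose $\nu$ with finite support, $\|\nu\|\le\|\partial m\|$ and $W(\nu-\partial m)\le\varepsilon\|\partial m\|$. Letting the length scale tend to zero in Proposition 4.1 and using Lemma 3.1(iii), we find $p(\nu)\le d_0(\nu)$. Together with Proposition 4.1 this gives
$$p(P_\#\nu)\le p(\nu)\le\min\{G_0(|m|),G_\varepsilon(|m|)\}+C\tau^{-2}\varepsilon\|\partial m\| .$$
Apply Proposition 5.1 to $P_\#\nu$. Then add a flow in $X$ with boundary $P_\#(\partial m-\nu)$ and mass at most $\varepsilon\|\partial m\|$. ∎

## 6 Estimate of the dislocation density

We return to the fracture problem. Constants now depend on the quantities listed in Theorem 2.1. Let $\varepsilon\le\frac12$, put
$$\delta=\tau/|\log\varepsilon|,\qquad\text{and assume}\qquad1000\,\varepsilon\le\delta\le1.\tag{6.1}$$
To treat both models at once, we fix $\varepsilon'\in\{0,\varepsilon\}$. Let $K=\|u_0\|_\infty$.

**Minimizers.** If $v$ is a truncation of $u$, then $Dv=\vartheta Du$ for a Borel function $0\le\vartheta\le1$, by the chain rule in $BV$. The pair $(v,\vartheta\gamma)$ has elastic strain $\vartheta e$, and its energies are not larger. So we may restrict ourselves to $|u|\le K$.

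Then $|\gamma|\llcorner V\le2K\mathcal H^1\llcorner V$, and $G_{\varepsilon'}(\mu_\gamma)\ge\eta\|\mu_\gamma\|$ by (A). Minimizing sequences are therefore weakly-$*$ compact in $BV$. For $\varepsilon'>0$ the energy is lower semicontinuous, because $G_{\varepsilon'}$ is monotone and weakly-$*$ continuous. For $\varepsilon'=0$ we first minimize pointwise in $g$. This leaves a convex increasing bulk density and a concave increasing surface density. The slope of the former at infinity, the slope of the latter at zero and the coefficient of $|D^cu|$ all equal $1$. Such functionals are weakly-$*$ lower semicontinuous [3, Theorem 5.4], and we apply this on the complement of $V$ in a large disc.

We may thus fix a minimizer $(u,\gamma)$ of $E_{\varepsilon'}$ with $|u|\le K$, and we write $\mu=\mu_\gamma$. We have $|e|\le\frac12$, since otherwise moving the excess of $e$ into $\gamma$ would lower the energy.

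Let $\lambda^{\rm in}=\varepsilon^{-1}f(\varepsilon\rho_\varepsilon*\mu)\mathcal L^2$ if $\varepsilon'=\varepsilon$, and $\lambda^{\rm in}(B)=G_0(\mu\llcorner B)$ if $\varepsilon'=0$. We set
$$\lambda=\lambda^{\rm in}+\mathcal L^2\llcorner\Omega+\mathcal H^1\llcorner(V\cup\partial\Omega).$$

**Lemma 6.1.** *We have $\|\lambda\|\le C$, and $\lambda(B_r(x))\le Cr$ for all $x$ and all $r\ge\varepsilon$. For every Borel set $B$,*
$$\min\{|D(u-u_0)|(B),\varepsilon\}\le C\lambda(N_\varepsilon(B)).\tag{6.2}$$

*Proof.* The first bound follows by comparison with $(u_0,0)$.

For the second we may assume $r\le1$. Replace $(u,\gamma)$ by $(u_0,0)$ in $B_{r+2\varepsilon}(x)$. The new elastic energy and the new jump on the circle cost at most $Cr$. The part of $\mu$ outside the disc costs at most $\lambda^{\rm in}(\mathbb R^2\setminus B_r(x))$. By minimality, $\lambda^{\rm in}(B_r(x))\le Cr$. The other two parts of $\lambda$ obey the same bound.

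Finally, $|D(u-u_0)|\le\mu+C\lambda$. For $\varepsilon'=\varepsilon$ we apply Lemma 3.1(ii) to $\mu\llcorner B$. For $\varepsilon'=0$ we use that $\theta(s)\ge cs$ on $[0,2K]$. In both cases (6.2) follows. ∎

The next lemma is a local form of classical results on gradient constraints [12, 13]. For the translation argument in Step 2, cf. [25].

**Lemma 6.2.** *Suppose that in a disc $B_{4s}\subset\Omega\setminus V$ the pair $(u,\gamma)$ minimizes $\int|e|^2+\|\gamma\|$ under compactly supported perturbations. Then $|\operatorname{curl}e|\le1/s$ in the concentric disc $B_s$.*

*Proof.* *Step 1: The stress function.* Varying $u$ alone gives $\operatorname{div}e=0$ in $B_{4s}$. Hence $2e=\nabla^\perp\varphi$ there, for a $1$-Lipschitz function $\varphi$. We extend $\varphi$ to a $1$-Lipschitz function on $\mathbb R^2$.

Let $\tilde\varphi$ be $1$-Lipschitz and equal to $\varphi$ outside $B_{2s}$, and put $2\tilde e=\nabla^\perp\tilde\varphi$. Take $\zeta\in C_c^\infty(B_{4s};[0,1])$ with $\zeta=1$ on $B_{2s}$. With $a=\zeta e+u\nabla\zeta$ we have $D(\zeta u)=a\mathcal L^2+\zeta\gamma$. The competitors $((1-t\zeta)u,(1-t\zeta)\gamma)$ with $t\searrow0$ give
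$$2\int e\cdot a\,dx+\int\zeta\,d|\gamma|\le0 .$$
Testing $\operatorname{div}\tilde e=0$ with mollifications of $\zeta u$, and using $|2\tilde e|\le1$, gives
$$2\int\tilde e\cdot a\,dx+\int\zeta\,d|\gamma|\ge0 .$$
Therefore $\int_{B_{2s}}(\tilde e-e)\cdot e\,dx\ge0$. So $\varphi$ minimizes the Dirichlet integral among all such $\tilde\varphi$.

*Step 2: An obstacle problem.* Let
$$\varphi^+(x)=\inf_{y\notin B_{2s}}\big(\varphi(y)+|x-y|\big),\qquad\varphi^-(x)=\sup_{y\notin B_{2s}}\big(\varphi(y)-|x-y|\big).$$
These functions are $1$-Lipschitz, equal $\varphi$ outside $B_{2s}$, and satisfy $\varphi^-\le\varphi\le\varphi^+$. Let $z$ be the unique minimizer of the Dirichlet integral, taken over a large disc, among $H^1_{\rm loc}$-functions between $\varphi^-$ and $\varphi^+$.

For $b\in\mathbb R^2$, the function $z_b=z(\cdot+b)-|b|$ solves the same problem for the obstacles $\varphi^\pm(\cdot+b)-|b|\le\varphi^\pm$. Thus $\max\{z,z_b\}$ competes with $z$, and $\min\{z,z_b\}$ competes with $z_b$. The sum of the two Dirichlet integrals is unchanged, so uniqueness gives $z\ge z_b$. Hence $z$ is $1$-Lipschitz, and $z=\varphi$ by Step 1.

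*Step 3: Conclusion.* Let $q(x)=|x|^2/(2s)$. By Step 2, $\varphi-q$ is superharmonic on the open set $\{\varphi<\varphi^+\}$. At every other point of $B_s$ it is touched from above by $\varphi^+-q$, which is concave in $B_s$. So $\varphi-q$ satisfies the super-mean-value inequality on small discs around every point of $B_s$. Hence $\Delta\varphi\le2/s$ there. By symmetry $\Delta\varphi\ge-2/s$. Since $|\operatorname{curl}e|=\frac12|\Delta\varphi|$, the claim follows. ∎

**Lemma 6.3.** *There is $c_1>0$ with the following property. If $x\in\Omega$, $100\varepsilon\le r\le1$ and $\lambda(B_r(x))\le c_1\tau r$, then $B_{r/2}(x)\subset\Omega\setminus V$ and $|\operatorname{curl}e|\le32/r$ in $B_{r/32}(x)$.*

*Proof.* We omit the center $x$. The constants $C$ below do not depend on $c_1$, which is chosen small. If $B_{r/2}$ meets $\partial\Omega$ or $V$, then $\lambda(B_r)\ge cr$. This proves the inclusion.

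*Step 1: Small oscillation.* Some annulus of width $3\varepsilon$ in $B_{r/2}\setminus B_{r/4}$ has $\lambda$-measure at most $24c_1\tau\varepsilon$. By (6.2), its middle third $A$ satisfies $|Du|(A)\le Cc_1\tau\varepsilon$. Slicing in polar coordinates, we find a circle in $A$ on which the inner and outer traces of $u$ agree and have oscillation at most $Cc_1\tau$.

Inside this circle, truncate $u$ at the essential infimum and supremum of the trace. This creates no jump on the circle. Hence it yields a competitor $(v,\vartheta\gamma)$ with $Dv=\vartheta Du$ and $\vartheta=1$ outside the disc. Since $f'\ge\eta$, minimality forces $\vartheta e=e$ and $\vartheta\gamma=\gamma$. Thus $v=u$, and
$$\operatorname{osc}_{B_{r/4}}u\le Cc_1\tau.\tag{6.3}$$

*Step 2: The linear regime.* We claim that every $\mu'\ge0$ which agrees with $\mu$ outside $B_{r/8}$ satisfies
$$G_{\varepsilon'}(\mu')-G_{\varepsilon'}(\mu)\le\|\mu'\|-\|\mu\|.\tag{6.4}$$
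If $\varepsilon'=0$, then by (6.3) all jumps in $B_{r/8}$ lie in the range where $\theta(s)=s$. This gives (6.4).

If $\varepsilon'=\varepsilon$, let $y\in B_{r/5}$. In $B_{3\varepsilon}(y)$ replace $u$ by its mean value, and replace $e$ and $\gamma$ by zero. Let $\mu^{\rm out}$ be the restriction of $\mu$ to the complement of the closed disc. Lemma 3.1(i), minimality and (6.3) give
$$G_\varepsilon(\mu\llcorner B_\varepsilon(y))+G_\varepsilon(\mu^{\rm out})\le G_\varepsilon(\mu)\le G_\varepsilon(\mu^{\rm out})+Cc_1\tau\varepsilon .$$
By Lemma 3.1(ii), $\mu(B_\varepsilon(y))\le Cc_1\tau\varepsilon$. Hence $\varepsilon\rho_\varepsilon*\mu\le\tau$ on $B_{r/5}\supset N_\varepsilon(B_{r/8})$. Since $f(t')-f(t)\le t'-t$ for $t\le\tau$ and all $t'\ge0$, we obtain (6.4).

By (6.4) and the minimality of $(u,\gamma)$, Lemma 6.2 applies with $s=r/32$. ∎

**Proposition 6.4.** *There is $\chi\in C_c^\infty(\Omega;[0,1])$ with $\int_\Omega(1-\chi)\,dx\le C\varepsilon/\delta$ such that the curl of*
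$$\hat e=\chi e+\mathbf 1_{\mathbb R^2\setminus\Omega}\nabla u_0$$
*is a measure on $\overline\Omega$, and*
$$|\operatorname{curl}\hat e|(B)\le\frac C\delta\,\lambda(N_\delta(B))\qquad\text{for every Borel set }B.\tag{6.5}$$

*Proof.* Let $Y_r=\{x\in\Omega:\lambda(B_r(x))\le c_1\tau r\}$. By Chebyshev's inequality and Fubini's theorem,
$$\mathcal L^2(B\cap\Omega\setminus Y_r)\le\frac1{c_1\tau r}\int_B\lambda(B_r(x))\,dx\le\frac{Cr}\tau\,\lambda(N_r(B)).\tag{6.6}$$
Let $r_j=100\cdot2^j\varepsilon$, and let $J\le C|\log\varepsilon|$ be the largest index with $r_J\le\delta$. We set $\chi=\mathbf 1_{Y_{r_0}}*\psi_\varepsilon$. By Lemma 6.3 it is compactly supported in $\Omega$. The bound on $\int_\Omega(1-\chi)\,dx$ follows from (6.6), since $\delta\le\tau$. Likewise,
$$\int_B|\nabla\chi|\,dx\le\frac C\varepsilon\,\mathcal L^2\big(N_\varepsilon(B)\cap\Omega\setminus Y_{r_0}\big)\le\frac C\tau\,\lambda(N_\delta(B)).$$

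By Lemma 6.3, $|\operatorname{curl}e|\le32/r_0$ on $N_{3\varepsilon}(Y_{r_0})\supset\operatorname{supp}\chi$. Considering the first $j\ge1$ with $x\notin Y_{r_j}$, we find that a.e. on this set
$$|\operatorname{curl}e|\le\frac{32}{r_J}+\sum_{j=1}^J\frac{64}{r_j}\mathbf 1_{\Omega\setminus Y_{r_j}} .$$
Hence (6.6) gives
$$\int_B\chi|\operatorname{curl}e|\,dx\le C\Big(\frac1\delta+\frac{|\log\varepsilon|}\tau\Big)\lambda(N_\delta(B))\le\frac C\delta\,\lambda(N_\delta(B)).$$
Finally, the curl of $\mathbf 1_{\mathbb R^2\setminus\Omega}\nabla u_0$ is, up to sign, the tangential derivative of $u_0$ on $\partial\Omega$. It is bounded by $C\mathcal H^1\llcorner\partial\Omega$. Since $|e|\le\frac12$, the product rule yields (6.5). ∎

## 7 Conclusion and proof of the main result

The sources have total mass up to $C/\delta$, whereas Theorem 5.2 requires bounded mass. We therefore apply it separately in cells of size $\delta$.

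**Proposition 7.1.** *Assume (A) and (6.1), and let $\varepsilon'\in\{0,\varepsilon\}$. There is an admissible pair $(v,\tilde\gamma)$ with*
$$\max\{E_0(v,\tilde\gamma),E_\varepsilon(v,\tilde\gamma)\}\le I_{\varepsilon'}+C\tau^{-3}\varepsilon|\log\varepsilon| .$$

*Proof.* We keep the notation of Section 6.

*Step 1: Choice of the cells.* Enumerate the points $x_i$ of $\delta\mathbb Z^2\cap N_{2\delta}(\Omega)$. The discs $B_\delta(x_i)$ cover $N_\delta(\Omega)$. By averaging, we can choose open discs $D_i$ with center $x_i$ and radius in $(\delta,2\delta)$ whose boundaries $\Sigma_i$ satisfy
$$\lambda(N_{8\varepsilon}(\Sigma_i))\le C\frac\varepsilon\delta\,\lambda(B_{3\delta}(x_i)).\tag{7.1}$$
Let $\Sigma=\bigcup_i\Sigma_i$ and $U_i=D_i\setminus\bigcup_{j<i}D_j$.

*Step 2: Smoothing near $\Sigma$.* Let $\zeta$ be a smooth cut-off function that equals $1$ on $N_{3\varepsilon}(\Sigma)$, vanishes outside $N_{4\varepsilon}(\Sigma)$, and satisfies $|\nabla\zeta|\le C/\varepsilon$. With $z=u-u_0$ and $z_\varepsilon=z*\psi_\varepsilon$ we define
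$$\hat\gamma=\gamma+(1-\chi)e\,\mathcal L^2+D\big(\zeta(z_\varepsilon-z)\big).$$
Then $\operatorname{curl}\hat\gamma=-\operatorname{curl}\hat e$. Moreover, $\hat\gamma=(1-\zeta)\gamma+\xi\mathcal L^2$ with
$$\xi=(1-\chi)e-\zeta(e-\mathbf 1_\Omega\nabla u_0)+\zeta\nabla z_\varepsilon+(z_\varepsilon-z)\nabla\zeta .$$
For every square $Q$ of side $\varepsilon$, the bound $|z|\le2K$ and (6.2) give
$$\int_Q\big(|\nabla z_\varepsilon|+\varepsilon^{-1}|z_\varepsilon-z|\big)\,dx\le C\min\{|Dz|(N_\varepsilon(Q)),\varepsilon\}\le C\lambda(N_{2\varepsilon}(Q)).$$
We sum over the squares of a grid and use (7.1) and Proposition 6.4. This yields
$$\int_{N_{4\varepsilon}(\Sigma_i)}|\xi|\,dx\le C\frac\varepsilon\delta\,\lambda(B_{3\delta}(x_i)),\qquad\int_{\mathbb R^2}|\xi|\,dx\le C\frac\varepsilon\delta.\tag{7.2}$$

*Step 3: Localization.* The rotated measure $m=\hat\gamma^\perp$ is a flow in $N_\delta(\Omega)$ with $|\partial m|=|\operatorname{curl}\hat e|$. Let
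$$\chi_i=\mathbf 1_{U_i\setminus N_{2\varepsilon}(\Sigma)}*\psi_\varepsilon,\qquad m_i=\chi_im,\qquad m_*=m-\sum_im_i .$$
The flow $m_*$ and the functions $\nabla\chi_i$ vanish outside $N_{3\varepsilon}(\Sigma)$. On this set $|m|=|\xi|\mathcal L^2$. Hence $\|m_*\|\le C\varepsilon/\delta$.

From $\partial m_i=\chi_i\partial m-\nabla\chi_i\cdot m$, (6.5) and (7.2) we get $\|\partial m_i\|\le C\delta^{-1}\lambda(B_{8\delta}(x_i))$. By Lemma 6.1,
$$\|\partial m_i\|\le C,\qquad\sum_i\|\partial m_i\|\le\frac C\delta.\tag{7.3}$$
The flows $m_i$ are concentrated on the sets $U_i\setminus N_\varepsilon(\Sigma)$, which have mutual distance at least $2\varepsilon$. By Lemma 3.1(i) and (7.2),
$$\sum_iG_{\varepsilon'}\big(|m_i|\llcorner(\mathbb R^2\setminus V)\big)\le G_{\varepsilon'}(\mu)+C\frac\varepsilon\delta.\tag{7.4}$$

*Step 4: The set $V$.* Let $V_1,\dots,V_n$ be the arcs that make up $V$, and apply (3.2) to $m_i$. Follow each arc of the decomposition until it first meets some $V_l$. Replace its part up to its last point on $V_l$ by the corresponding subarc of $V_l$. Continue in the same way with the arcs of $V$ that have not yet been used.

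At most $n+1$ parts of the original arc are retained, and they meet $V$ only in their end points. Integrating with respect to $\Lambda$, we obtain flows $m_i'$ and $m_i''$ with
$$\partial m_i=\partial m_i'+\partial m_i'',\qquad|m_i'|\le|m_i|\llcorner(\mathbb R^2\setminus V),\qquad\|\partial m_i'\|\le(n+1)\|\partial m_i\|,$$
where $m_i''$ is concentrated on $V$.

*Step 5: Reassembly.* By (7.3), Theorem 5.2 applies to each $m_i'$, with $X=\overline\Omega$ and $M_0\le C$. It gives flows $\tilde m_i$. Let $\tilde m_*$ be a flow in $\overline\Omega$ with boundary $P_\#\partial m_*$ and mass at most $W(\partial m_*)\le\|m_*\|$. Then
$$\tilde m=\tilde m_*+\sum_i(\tilde m_i+m_i'')$$
is a flow in $\overline\Omega$ with $\partial\tilde m=P_\#\partial m=\partial m$.

Define $\tilde\gamma$ by $\tilde\gamma^\perp=\tilde m$. The measure $\tilde\gamma+\hat e\mathcal L^2$ is curl-free in $\mathbb R^2$, so it equals $Dv$ for some $v\in BV_{\rm loc}(\mathbb R^2)$. Since $\mathbb R^2\setminus\overline\Omega$ is connected, we may normalize $v$ so that $v=u_0$ there. Thus $(v,\tilde\gamma)$ is admissible, with elastic strain $\chi e$. Moreover, $\mu_{\tilde\gamma}\le|\tilde m_*|+\sum_i|\tilde m_i|$.

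By subadditivity, Theorem 5.2, (7.3) and (7.4), both energies of this pair are at most
$$\int|e|^2\,dx+G_{\varepsilon'}(\mu)+C\tau^{-2}\frac\varepsilon\delta=I_{\varepsilon'}+C\tau^{-3}\varepsilon|\log\varepsilon| .\qquad∎$$

*Proof of Theorem 2.1.* All minimal energies lie between $0$ and $\int_\Omega|\nabla u_0|^2\,dx$. So we may assume $\tau^{-3}\varepsilon|\log\varepsilon|\le10^{-3}$, which implies (6.1). If (A) holds, we apply Proposition 7.1 with $\varepsilon'=0$ and with $\varepsilon'=\varepsilon$. This gives
$$|I_\varepsilon-I_0|\le C\tau^{-3}\varepsilon|\log\varepsilon|.\tag{7.5}$$

For general $f$ let
$$f_\tau(t)=\min\Big\{t,\frac\tau{f(\tau)}f(t)\Big\},\qquad f_{\tau,\eta}(t)=(1-\eta)f_\tau(t)+\eta t .$$
The function $f_{\tau,\eta}$ satisfies (A), and the same $t_*$ can be used for it. As $\eta\searrow0$, both energies of every admissible pair decrease to those for $f_\tau$. Hence the infima converge, and (7.5) holds for $f_\tau$.

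Finally, $f\le f_\tau\le\frac\tau{f(\tau)}f$. So passing from $f_\tau$ to $f$ changes both infima by at most $C\big(\frac\tau{f(\tau)}-1\big)$. ∎

## 8 Optimality, finite elements and reaction forces

*Proof of Proposition 2.2.* Let $j(s)=(28-s)^2+\theta(|s|)$. Then $\min j\le\theta(28)<2$. A vertical crack with opening $s$ and the constant elastic strain $(28-s,0)$ has energy $j(s)$. Hence $I_0\le\min j$.

Given an admissible pair, let $s(t)=28-\int_0^1e_1(x_1,t)\,dx_1$ for $t\in(0,1)$, and $s=0$ elsewhere. On $(0,1)$, the image of $\gamma_1$ under $x\mapsto x_2$ is $s\mathcal L^1$. By Jensen's inequality and Lemma 3.2,
$$E_\varepsilon(u,\gamma)\ge\int_0^1(28-s)^2\,dt+G_\varepsilon(|s|\mathcal L^1).$$

Suppose first that $\int_0^{\varepsilon/8}|s|\,dt<\pi\varepsilon$. Then the mean of $j(s)$ over $(0,\varepsilon/8)$ is at least $(28-8\pi)^2>\min j+1$. Lemma 3.1(iv) gives $E_\varepsilon(u,\gamma)\ge\min j+\varepsilon/8$.

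Otherwise, the argument of $f$ in $G_\varepsilon(|s|\mathcal L^1)$ is at least $1$ on $B_{7\varepsilon/8}(0)$. Add $\mathbf 1_{(-\varepsilon/8,0)}$ to $|s|$. This raises the argument by at most $1/(8\pi)$, and only in $B_{9\varepsilon/8}(0)$. So $G_\varepsilon$ grows by at most
$$\frac1\varepsilon\cdot\frac1{8\pi}\cdot\frac{81-49}{64}\,\pi\varepsilon^2=\frac\varepsilon{16}.$$
By Lemma 3.1(iv) and $\theta(1)=1$, the new value is at least $\int\theta(|s|)\,dt+\varepsilon/8$. Hence $E_\varepsilon(u,\gamma)\ge\min j+\varepsilon/16$. ∎

*Proof of Corollary 2.5.* A discrete pair becomes admissible if we add $u_0-\Pi_hu_0$ to $u_h$ and its gradient to $g_h$. Hence $I_\varepsilon\le I_{\varepsilon,h}+Ch$, and the estimate from below follows from Theorem 2.1.

For the estimate from above we may assume that $\varepsilon$ and $h/\varepsilon$ are small, since $I_{\varepsilon,h}\le C$. Fix $\tau$ with $f(\tau)=\tau$. Apply Proposition 7.1 to $f_{\tau,\eta}$, with $\varepsilon'=0$ and $\eta$ small, and truncate at $\pm K$. We obtain a pair $(u,\gamma)$ for which both energies are at most $I_0+C\varepsilon|\log\varepsilon|$. Since $|u|\le K$, the bound on $E_0$ gives $\|\gamma\|\le C$.

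Assume $0\in\Omega$. Write $z=u-u_0$ and $Dz=a\mathcal L^2+\gamma$ with $a=e-\mathbf 1_\Omega\nabla u_0$. For small $\ell$ choose $\kappa=1-C\ell$ such that $z_\ell=z(\cdot/\kappa)*\psi_\ell$ belongs to $C_c^\infty(\Omega)$. Then $\nabla z_\ell=a_\ell+g_\ell$ with
$$a_\ell=\kappa^{-1}a(\cdot/\kappa)*\psi_\ell,\qquad g_\ell=\kappa\big((\kappa\,\mathrm{id})_\#\gamma\big)*\psi_\ell .$$
We have $\|a_\ell\|_{L^2}\le\|a\|_{L^2}$, and $\nabla u_0$ is Lipschitz. Therefore
$$\int_\Omega|\nabla u_0+a_\ell|^2\,dx\le\int_\Omega|e|^2\,dx+C\ell .$$
Lemma 3.2 and $\rho\in BV(\mathbb R^2)$ give
$$G_\varepsilon(|g_\ell|\mathcal L^2)\le G_\varepsilon(|\gamma|)+\|\rho_\varepsilon*\psi_\ell-\rho_\varepsilon\|_{L^1}\|\gamma\|\le G_\varepsilon(|\gamma|)+C\ell/\varepsilon .$$

Let $u_h=\Pi_h(u_0+z_\ell)$. Let $e_h$ be the elementwise mean of $\nabla u_0+a_\ell$, and put $g_h=\nabla u_h-e_h$. Taking means does not increase the $L^2$-norm. The interpolation estimate in $W^{2,1}$ [11, Section 4.4] and Poincaré's inequality give $\|g_h-g_\ell\|_{L^1}\le Ch/\ell$. Hence
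$$I_{\varepsilon,h}\le I_0+C\big(\varepsilon|\log\varepsilon|+\ell/\varepsilon+h/\ell\big),$$
and we choose $\ell=\sqrt{h\varepsilon}$. ∎

The smoothing step applies to every admissible pair when $V=\emptyset$, for any convex $\Omega$ and Lipschitz $u_0$, because $a_\ell\to a$ in $L^2$. Letting $\ell\to0$ proves the last assertion of Remark 2.3.

*Proof of Corollary 2.6.* For the datum $tu_0$, write $u=tu_0+z$ and $Dz=a\mathcal L^2+\gamma$. The set of admissible $(z,\gamma)$ does not depend on $t$. Thus, for $\varepsilon\ge0$, the function $I_\varepsilon(t)-t^2\int_\Omega|\nabla u_0|^2\,dx$ is an infimum of affine functions of $t$. It is therefore concave on $\mathbb R$, and it is locally bounded uniformly in $\varepsilon$.

Consequently, the derivative of $\Delta=I_\varepsilon-I_0$ is bounded and of bounded variation on $[0,1]$, uniformly in $\varepsilon$. Integration by parts gives $\int_0^1|\Delta'|^2\,dt\le C\sup_{[0,1]}|\Delta|$. We conclude by Theorem 2.1, whose constant is uniform for $t\in[0,1]$. ∎
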